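\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{On a theorem of Xia and Xiong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Babadi and Tarokh, Xia and Xiong \cite{xx} showed that the Gram matrix of $p$ random codewords from a linear code of length $n$ and dual distance at least 5 follows the Marchenko-Pastur law, with an explicit error of order $\log\log n/\log n$. Their proof rests on a classification of closed paths, and a later proof uses the machinery of local laws. This paper gives a short self-contained proof, in which one exact identity for the Stieltjes transform is integrated along one horizontal line. The resulting bound has order $p^{-1/6}$ and implies the original inequality, with its constant, for every $n\ge 3$.
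\end{abstract}

\section{Introduction}\label{sec-intro}

The Marchenko-Pastur law \cite{mp} describes the spectrum of the Gram matrix of a large random matrix with i.i.d. entries. It also serves as a test of joint randomness for structured families of sequences, such as those used in communication. Babadi and Tarokh \cite{bt1} proved that binary linear codes of large dual distance pass this test. They asked in \cite{bt2} whether the hypothesis could be weakened so as to cover Gold sequences, for which the dual distance is only 5. Xia and Xiong \cite{xx} showed that it can. We begin by recalling their setting.

Let $\C$ be a linear code of length $n$ over $\F(q)$, and let $d^{\bot}$ be the minimum distance of the dual code $\C^{\bot}$. Let $\psi$ be the standard additive character of $\F(q)$, and put $\epsilon(\bc):=(\psi(c_1),\ldots,\psi(c_n))$ for $\bc\in\C$. Fix $1\le p<n$ and set $y:=p/n$. As in \cite[Section II]{xx}, draw $p$ codewords uniformly and independently, and take their images under $\epsilon$ as the rows of a $p\times n$ matrix ${\bf \Phi}_{\C}$. If $\lambda_1,\ldots,\lambda_p\ge 0$ are the eigenvalues of the \emph{Gram matrix} $\G:=\frac1n{\bf \Phi}_{\C}{\bf \Phi}_{\C}^*$, its \emph{empirical spectral distribution} is
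\[M_{\C}(x):=\frac1p\,\#\{j:\lambda_j\le x\}.\]
The Marchenko-Pastur distribution $M_{\MP}$ has density
\[f_{\MP}(x):=\frac{\sqrt{(b-x)(x-a)}}{2\pi xy}\,1_{(a\le x\le b)},\qquad a=(1-\sqrt y)^2,\quad b=(1+\sqrt y)^2.\]
The theorem of Xia and Xiong (\cite[Theorem 1]{xx}) is as follows.

\emph{If $d^{\bot}\ge5$ and $n$ is sufficiently large, then for every $y=p/n\in(0,1)$,}
\begin{equation}\label{1:xx}
\sup_{x\in\R}|\E M_{\C}(x)-M_{\MP}(x)|\le \eta:=\frac{800}{\sqrt y(1-y)}\,\frac{\log\log n}{\log n}.
\end{equation}

The expectation is not displayed in their statement, but it is what their proof estimates, and the result is quoted in this sense in \cite{ctx,chan}. No such bound can hold for every outcome, since all the rows may coincide.

Our aim is to reach (\ref{1:xx}) by a much shorter route. The argument gives a stronger inequality, with a power saving and with the expectation outside the supremum.

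\begin{thm}\label{1:thm}
Let $\C$ be a linear code of length $n$ over $\F(q)$ with $d^{\bot}\ge5$. Let $1\le p<n$, $y=p/n$ and $\Delta:=\sup_{x\in\R}|M_{\C}(x)-M_{\MP}(x)|$. Then
\begin{equation}\label{1:main}
\E\Delta\le\frac{5}{(1-y)\,p^{1/6}}.
\end{equation}
In particular, for every $n\ge3$ we have $\E\Delta\le\eta/2$, and (\ref{1:xx}) holds.
\end{thm}

\subsection{Discussion of the Main Theorem}

The proof in \cite{xx} computes the moments of $M_{\C}$ up to order about $\log n/\log\log n$. It attaches a system of equations over $\F(q)$ to each closed path, simplifies the paths by three reduction rules, bounds the number of solutions for the reduced paths, and counts double trees. It then passes to distribution functions through characteristic functions. Our proof uses no moment of the spectrum beyond the second.

The closest earlier work is that of Chan, Tarokh and Xiong \cite{ctx}, who treated the same matrices by the Stieltjes transform. For fixed $y$ they obtain the rate $n^{-1/4+\varepsilon}$ with high probability. That exponent is better than ours and we do not recover it; on the other hand (\ref{1:main}), like (\ref{1:xx}), is explicit and holds for all $y$. Their proof derives an approximate equation for the \emph{expected} transform, using eigenvalue interlacing and a martingale variance estimate. It then applies a stability lemma quoted from the theory of local laws, McDiarmid's inequality, and the Helffer-Sj\"ostrand formula. The proof of Theorem \ref{1:thm} needs none of these five tools, for the following reasons.
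\begin{itemize}
\item[(i).] Our equation for the transform is an identity, valid for every outcome. So the transform is never compared with its mean, and stability follows by taking one imaginary part.
\item[(ii).] The error term is integrated along a whole horizontal line instead of being bounded pointwise. The integral is controlled by the traces of $\G$ and $\G^2$, wherever the eigenvalues lie. So there are no spectral domains, cutoffs or tail estimates, and the most basic smoothing inequality finishes the proof.
\end{itemize}

The individual devices are not new. That concentration of quadratic forms leads to the Marchenko-Pastur law is the principle behind \cite{bz,pp} and Yaskov's short proof \cite{yas}, which gives no rate. For codes, the variance bound of Lemma \ref{4:lem} is essentially in \cite{ctx}. G\"otze and Tikhomirov \cite{gt}, working with independent entries, use the derivative identity (\ref{2:der}), the factorization (\ref{2:factor}), and integrals such as (\ref{2:int}) on a line far from the real axis. O'Rourke \cite{oro} combines the same factorization with positivity to get a rate for dependent entries, under an additional hypothesis on the operator norm. Lemma \ref{3:smooth} is a form of Bai's inequality \cite{bai}. What we add is the observation that the integration in (ii) works at every height above the real axis, so that these few devices already make a complete proof. Each of them is proved below.

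Section \ref{sec-st} contains the main estimate, and Section \ref{sec-thm1} deduces Theorem \ref{1:thm} from it. There we also show that $\Delta\le\eta$ holds almost surely for large $n$, and that the codewords may be drawn without repetition. The code enters only through one short computation, which is given in Section \ref{sec-code}.

\section{Estimate of the Stieltjes transform}\label{sec-st}

Throughout, $z=u+\sqrt{-1}\,v$ with $v>0$. A prime denotes $\mathrm{d}/\mathrm{d}z$, and integrals in $u$ are taken over $\R$ with $v$ fixed. The Stieltjes transform of a distribution function $F$ is $m_F(z):=\int(\lambda-z)^{-1}\ud F(\lambda)$. We write $m$ and $s$ for the transforms of $M_{\C}$ and $M_{\MP}$, so that $m=\frac1p\tr(\G-z)^{-1}$.

\begin{thm}\label{2:thm}
If $d^{\bot}\ge5$, then for every $v>0$,
\[\E\int|m-s|\ud u\le\frac{3\pi\sqrt p}{nv^2}.\]
\end{thm}

\subsection{Setting up}

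Define
\[Q(w):=yzw^2+(z+y-1)w+1.\]
It is classical \cite{mp} that $Q(s)=0$. To check this, note that $Q$ has discriminant $(z-a)(z-b)$. Let $\rho(z)$ be its square root on $\CC\setminus[a,b]$ with $\rho(z)\sim z$ at infinity. The root $(1-y-z+\rho(z))/(2yz)$ of $Q$ vanishes at infinity, is regular at $0$ because $\rho(0)=y-1$, and jumps by $2\pi\sqrt{-1}\,f_{\MP}$ across $[a,b]$. By Cauchy's formula it equals $s$.

We shall show that $Q(m)$ is small. Let $X:={\bf \Phi}_{\C}/\sqrt n$, so that $\G=XX^*$. The rows $\bx_1,\ldots,\bx_p$ of $X$ are independent unit vectors. Let $X_i$ be $X$ with the $i$-th row deleted, and put
\[\G_i:=X_iX_i^*,\qquad B_i:=X_i^*(\G_i-z)^{-1}X_i,\qquad \xi_i:=\bx_iB_i\bx_i^*-\frac1n\tr B_i.\]
(If $p=1$, then $\G_i$ is empty and $B_i=0$.) Finally, let $r_i$ be the $i$-th diagonal entry of $(\G-z)^{-1}$, so that $m=\frac1p\sum_ir_i$.

\subsection{Study of $Q(m)$}

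This subsection uses no probability. By Cramer's rule and the Schur complement formula,
\begin{equation}\label{2:schur}
r_i=\frac{\det(\G_i-z)}{\det(\G-z)}=\frac{1}{1-z-\bx_iB_i\bx_i^*}.
\end{equation}
The logarithmic derivative of the first equality is
\begin{equation}\label{2:der}
r_i'/r_i=pm-\tr(\G_i-z)^{-1}.
\end{equation}
Hence
\[\tr B_i=\tr\left(\G_i(\G_i-z)^{-1}\right)=p-1+z\tr(\G_i-z)^{-1}=p(1+zm)-\frac{(zr_i)'}{r_i}.\]
Substituting $\bx_iB_i\bx_i^*=\xi_i+\frac1n\tr B_i$ in (\ref{2:schur}) gives
\[1=(1-z-y-yzm)\,r_i+\frac{(zr_i)'}{n}-r_i\xi_i,\]
and the average over $i$ is the exact identity
\begin{equation}\label{2:id}
Q(m)=\frac{(zm)'}{n}-\frac1p\sum_{i=1}^pr_i\xi_i.
\end{equation}
On the other hand,
\begin{equation}\label{2:factor}
Q(m)=Q(m)-Q(s)=(m-s)\,(yzm+yzs+z+y-1).
\end{equation}
For $\lambda\ge0$ we have $\im\frac{z}{\lambda-z}=\frac{\lambda v}{|\lambda-z|^2}\ge0$. Both distributions are supported on $[0,\infty)$, so $\im(zm)\ge0$ and $\im(zs)\ge0$. The last factor in (\ref{2:factor}) therefore has imaginary part at least $v$, and
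\begin{equation}\label{2:stab}
|m-s|\le|Q(m)|/v.
\end{equation}

\subsection{Proof of Theorem \ref{2:thm}}

We bound the right side of (\ref{2:id}) by three applications of the formula
\begin{equation}\label{2:int}
\int\frac{\ud u}{|\lambda-z|^2}=\frac{\pi}{v}\qquad(\lambda\in\R).
\end{equation}
First, $(zm)'=\frac1p\sum_j\lambda_j(\lambda_j-z)^{-2}$ and $\sum_j\lambda_j=\tr\G=p$. Second, by the spectral theorem $r_i$ is a convex combination of the numbers $(\lambda_j-z)^{-1}$, with weights not depending on $z$. Thus
\begin{equation}\label{2:two}
\int|(zm)'|\ud u\le\frac{\pi}{v},\qquad\int|r_i|^2\ud u\le\frac{\pi}{v}.
\end{equation}
Third, $\bx_i$ is independent of $B_i$, so Lemma \ref{4:lem} in Section \ref{sec-code} gives
\[\E|\xi_i|^2\le\frac{2}{n^2}\,\E\tr(B_iB_i^*)=\frac{2}{n^2}\,\E\sum_{\theta}\frac{\theta^2}{|\theta-z|^2},\]
where $\theta$ runs over the eigenvalues of $\G_i$. The same lemma with $B=\bx_l^*\bx_l$ gives $\E|\bx_j\bx_l^*|^2=1/n$ for $j\ne l$. Hence $\E\sum_\theta\theta^2=\E\tr\G_i^2\le p+p^2/n\le2p$, and
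\begin{equation}\label{2:three}
\E\int|\xi_i|^2\ud u\le\frac{4p}{n^2}\cdot\frac{\pi}{v}.
\end{equation}
By (\ref{2:id}), (\ref{2:two}), (\ref{2:three}) and the Cauchy-Schwarz inequality,
\[\E\int|Q(m)|\ud u\le\frac{\pi}{v}\left(\frac1n+\frac{2\sqrt p}{n}\right)\le\frac{3\pi\sqrt p}{nv}.\]
Theorem \ref{2:thm} now follows from (\ref{2:stab}). \quad $\square$

\section{Proof of Theorem \ref{1:thm}}\label{sec-thm1}

\subsection{Some lemmas}

Two standard facts take us from transforms back to distribution functions.

\begin{lemma}\label{3:dens}
For all $x$ we have $f_{\MP}(x)\le\dfrac{1}{\pi\sqrt y(1-y)}$.
\end{lemma}

\noindent{\bf Proof.} This follows from
\[4yx^2-(1-y)^2(b-x)(x-a)=\left((1+y)x-(1-y)^2\right)^2\ge0.\quad\square\]

\begin{lemma}\label{3:smooth}
Let $F$ and $H$ be distribution functions, and suppose that $H$ has a density bounded by $L$. Then for every $v>0$,
\[\sup_{x\in\R}|F(x)-H(x)|\le\frac1\pi\int|m_F-m_H|\ud u+6Lv.\]
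\end{lemma}

\noindent{\bf Proof.} Put $D:=F-H$, $\delta:=\sup|D|$ and $J:=\frac1\pi\int|m_F-m_H|\ud u$. Let $Z$ be a standard Cauchy variable, and define
\[D_v(u):=\E D(u+vZ)=\frac1\pi\int\arctan\left(\frac{u-\lambda}{v}\right)\ud D(\lambda).\]
This function vanishes at both $\pm\infty$ and has derivative $\frac1\pi\im(m_F-m_H)$. Hence $|D_v|\le J/2$.

Fix $x$, and choose $\sigma=\pm1$ with $\sigma D(x)=|D(x)|$. Since $F$ is nondecreasing and $H$ is $L$-Lipschitz, $\sigma D(x+\sigma t)\ge|D(x)|-Lt$ for all $t\ge0$. Apply this with $t=(3+\sigma Z)v$ on the event $|Z|\le3$, whose probability is $\gamma=\frac2\pi\arctan3>\frac34$. Off this event use $\sigma D\ge-\delta$. As $Z$ is symmetric, we get
\[J/2\ge\sigma D_v(x+3\sigma v)\ge\gamma\,(|D(x)|-3Lv)-(1-\gamma)\delta.\]
Taking the supremum over $x$ yields $J/2\ge(2\gamma-1)\delta-3Lv\ge\delta/2-3Lv$. \quad $\square$

\subsection{Proof of Theorem \ref{1:thm}}

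Apply Lemma \ref{3:smooth} to $F=M_{\C}$ and $H=M_{\MP}$ for each outcome, and take expectations. By Theorem \ref{2:thm} and Lemma \ref{3:dens},
\[\E\Delta\le\frac{3\sqrt p}{nv^2}+\frac{2v}{\sqrt y(1-y)}.\]
For $v=\sqrt y\,p^{-1/6}$ the right side equals $\left(3+\frac{2}{1-y}\right)p^{-1/6}$, which proves (\ref{1:main}).

Next, $p^{1/6}=y^{1/6}n^{1/6}\ge\sqrt y\,(\log n)/6$, and $800\log\log n>75$ for $n\ge3$. Therefore
\begin{equation}\label{3:end}
\sup_{x\in\R}|\E M_{\C}(x)-M_{\MP}(x)|\le\E\Delta\le\frac{30}{\sqrt y(1-y)\log n}\le\frac{\eta}{2}.\quad\square
\end{equation}

\subsection{Two complements}

The wording of \cite[Theorem 1]{xx} allows two other readings, and both follow from Theorem \ref{1:thm}. Assume $n\ge3$.

\emph{Without the expectation.} Changing the $i$-th codeword leaves $\G_i$ unchanged, so by Cauchy interlacing it changes $\Delta$ by at most $1/p$. McDiarmid's inequality \cite{mcd} states that a function of $p$ independent variables with this property exceeds its mean by $t>0$ with probability at most $e^{-2pt^2}$. Taking $t=\eta/2$, we obtain
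\begin{equation}\label{3:prob}
\PP(\Delta>\eta)\le e^{-p\eta^2/2}\le e^{-n/(\log n)^2}.
\end{equation}
This is summable in $n$. So for any sequence of codes of increasing length with $d^{\bot}\ge5$, and any choices of $p<n$, almost surely $\Delta\le\eta$ for all large $n$.

\emph{Without repetition.} The vectors of weight at most 2 lie in distinct cosets of $\C^{\bot}$, so $|\C|\ge1+n+\binom n2>n^2/2$. Thus $p$ independent codewords are distinct with probability
\[\prod_{j=1}^{p-1}\left(1-\frac{j}{|\C|}\right)\ge\left(1-\frac2n\right)^{n-2}\ge e^{-2}.\]
Conditioning on this event gives a uniformly drawn $p$-element subset of $\C$, and multiplies the bounds on $\E\Delta$ and $\PP(\Delta>\eta)$ in (\ref{3:end}) and (\ref{3:prob}) by at most $e^2$. Since $30e^2<800\log\log n$ for $n\ge4$, both (\ref{1:xx}) and the almost sure statement hold in this model too.

\section{The analysis of quadratic forms}\label{sec-code}

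It remains to prove the one property of the code that was used.

\begin{lemma}\label{4:lem}
Suppose that $d^{\bot}\ge5$. Let $\bx=\epsilon(\bc)/\sqrt n$ with $\bc$ uniform in $\C$. Then for every fixed complex $n\times n$ matrix $B$,
\[\E\,\bx B\bx^*=\frac1n\tr B,\qquad\E\left|\bx B\bx^*-\frac1n\tr B\right|^2\le\frac{2}{n^2}\tr(BB^*).\]
\end{lemma}

\noindent{\bf Proof.} If $\bw\notin\C^{\bot}$, then $\bw\cdot\bc$ is uniform on $\F(q)$, so $\E\psi(\bw\cdot\bc)=0$. By hypothesis this applies to every nonzero $\bw$ of weight at most 4. Let $\be_1,\ldots,\be_n$ be the standard basis of $\F(q)^n$. For an ordered pair $\alpha=(j,l)$ with $j\ne l$, put $\bw_\alpha:=\be_j-\be_l$, and let $B_\alpha$ be the $(j,l)$ entry of $B$. Then
\[\bx B\bx^*-\frac1n\tr B=\frac1n\sum_\alpha B_\alpha\,\psi(\bw_\alpha\cdot\bc),\]
and every term has mean zero. Since $\bw_\alpha-\bw_\beta$ has weight at most 4, the terms indexed by $\alpha$ and $\beta$ are orthogonal unless $\bw_\alpha=\bw_\beta$. For a given $\alpha=(j,l)$ this leaves at most two values of $\beta$, namely $(j,l)$ and $(l,j)$. Expanding the square and using $|B_\alpha B_\beta|\le\frac12(|B_\alpha|^2+|B_\beta|^2)$, we bound its mean by $2n^{-2}\sum_\alpha|B_\alpha|^2\le2n^{-2}\tr(BB^*)$. \quad $\square$

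\medskip

As in \cite{xx}, a few dual codewords of weight 4 do no harm. If $d^{\bot}=4$ and there are $A$ of them, then ``at most two'' in the last proof becomes ``at most $2(A+1)$''. Consequently (\ref{1:main}) holds with $3+2\sqrt{A+1}$ in place of 5.

\end{document}
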